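\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\def\Bscr{{\mathcal B}}\def\Dscr{{\mathcal D}}\def\Escr{{\mathcal E}}
\def\Gscr{{\mathcal G}}\def\Iscr{{\mathcal I}}\def\Lscr{{\mathcal L}}
\def\Mscr{{\mathcal M}}\def\Nscr{{\mathcal N}}\def\Oscr{{\mathcal O}}
\def\Pscr{{\mathcal P}}\def\Qscr{{\mathcal Q}}\def\Wscr{{\mathcal W}}
\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\FF{{\mathbb F}}
\def\g{{\mathfrak g}}\def\h{{\mathfrak h}}
\def\gt{{\widetilde{\mathfrak g}}}\def\Dt{{\widetilde{\mathcal D}}}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
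\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Ind}{Ind}

\title{Higher Frobenius summands on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $E$ be a homogeneous vector bundle on a flag variety $G/P$ and let $r\ge 1$. We show that in large characteristic $p$ the $r$-th Frobenius pushforward of $E$ is a direct sum of reductions of finitely many fixed bundles from characteristic zero, with multiplicities which are polynomials in $p$. It follows that for a weight $\lambda_0+p\lambda_1+\cdots+p^r\lambda_r$ with fixed $\lambda_j$, the characters of the cohomology groups of the corresponding line bundle on $G/B$ are given by formulas which do not depend on $p$, and that their dimensions are polynomials in $p$.

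For the homogeneous coordinate ring of an arbitrary Grassmannian we obtain $p$-uniformity for every power of Frobenius, and finite F-representation type up to an error of any prescribed order in $1/p$. In an appendix we prove the FFRT conjecture for all representations of $\SL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Frobenius summands and $p$-uniformity}
Let $X$ be a projective variety defined over $\ZZ$. The ranks of the sheaves $\Fr^r_*\Oscr_X$ grow with the characteristic $p$, and in general so do the ranks or the number of their indecomposable summands. Raedschelders, \v{S}penko and Van den Bergh \cite{RSV1} speak of ``$p$-uniformity'' when the summands are instead obtained by reduction from a finite list in characteristic zero, and they suggest that this is a widespread phenomenon. For flag varieties the main evidence is as follows.
\begin{enumerate}
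\item[(i)] For $r=1$ and any $G/P$, the summands of $\Fr_*\Oscr_{G/P}$ are $p$-uniform. This is due to Bezrukavnikov and Mirkovi\'c \cite{BM}.
\item[(ii)] For all $r$ the summands have been computed on a few special varieties, such as projective spaces, quadrics \cite{Ach} and the Grassmannians $\Gr(2,n)$ \cite{RSV1,RSV2}. For $\Gr(2,n)$ new summands appear when $r=2$.
\end{enumerate}
The proof of (i) rests on the Azumaya property of crystalline differential operators, which concerns the first Frobenius only. The result also cannot simply be iterated, since the summands of $\Fr_*\Oscr_{G/P}$ are homogeneous bundles of higher rank about which very little is known.

In this paper we prove $p$-uniformity for \emph{all} homogeneous bundles. This is a statement which can be iterated.

\subsection{Main results}
Let $G$ be a split semisimple simply connected group with maximal torus $H$, and put $K=\overline{\QQ}$. We write $k$ for an algebraically closed field of characteristic $p$ and $(-)_k$ for reduction to $k$.

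Let $X(H)[t]$ be the group of polynomials $\lambda(t)$ whose coefficients are weights. A \emph{generic character} is an element $f$ of the fraction field of the group algebra $\QQ[X(H)[t]]$. For $p\gg0$ we may substitute $t=p$ and we denote the result by $f(p)$. We say that a family of $H$-representations $L(p)$ \emph{has generic character} if there is an $f$ such that $\ch L(p)=f(p)$ for $p\gg0$. An example is given by the Steinberg representations. For such a family $\dim L(p)$ is eventually a polynomial in $p$ (Lemma \ref{lem:dim}).

\subsubsection{Homogeneous bundles}
\begin{theorem}[\S\ref{sec:proof}]\label{th:A}
Let $E$ be a homogeneous vector bundle on $X=G/P$ over $K$ and let $r\ge1$. There are finitely many indecomposable homogeneous bundles $E_a$ on $X$ over $K$ such that for $p\gg 0$ we have an $H$-equivariant decomposition into indecomposables
\[
\Fr^r_*E_k\cong\bigoplus_a L_a(p)\otimes_k E_{a,k},
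\]
in which every $L_a(p)$ has generic character. In particular the multiplicities are polynomials in $p$.
\end{theorem}
The $E_a$ are produced by a construction which takes place entirely in characteristic zero. See Theorem \ref{th:main} for the formula.

\subsubsection{Cohomology of line bundles}
It is an old problem to determine the characters of the groups $H^i(G/B,\Oscr(\lambda))$ in characteristic $p$, or merely to decide when they vanish. We refer to \cite{An} for a survey. Answers have been obtained in small rank and for special families of weights, see for instance \cite{Do,AK,LP}. Theorem \ref{th:A} gives an ``independence of $p$'' result for this problem, in the spirit of the one for simple characters in \cite{AJS}. It holds in every type and for any number of $p$-adic digits.

\begin{theorem}[Corollary \ref{cor:coh}]\label{th:B}
Fix weights $\lambda_0,\dots,\lambda_r$ and $i\ge 0$. Then
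\[
H^i\bigl((G/B)_k,\Oscr(\lambda_0+p\lambda_1+\cdots+p^r\lambda_r)\bigr)
\]
has generic character. Hence its dimension is a polynomial in $p$ for $p\gg0$, and it vanishes either for all large $p$ or for no large $p$.
\end{theorem}

\subsubsection{Invariant rings}
The homogeneous coordinate ring of $\Gr(l,n)$ is the ring of invariants of $n$ copies of the standard representation of $\SL_l$. More generally we consider $X=G/P$ embedded by a minuscule weight.

\begin{theorem}[\S\ref{sec:ring}]\label{th:C}
Let $R$ be the homogeneous coordinate ring of $\Gr(l,n)$, or of any minuscule flag variety.
\begin{enumerate}
\item For every $r$ there are finitely many indecomposable graded $R_K$-modules $M_a$ and polynomials $f_a\in\QQ[t]$ such that for $p\gg0$ we have, up to shifts of the summands,
\[
R_k^{1/p^r}\cong\bigoplus_a M_{a,k}^{\oplus f_a(p)}.
\]
\item There is a constant $C$, depending only on $R$, with the following property. For every $s$ there are a finite set $\Lscr_s$ of graded $R_K$-modules and a bound $p_s$ such that for $p\ge p_s$ and for \emph{all} $r$, the summands of $R_k^{1/p^r}$ which are not shifts of reductions of elements of $\Lscr_s$ account for at most a fraction $(C/p)^s$ of the rank.
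\end{enumerate}
\end{theorem}
By (1) the $r$-th value of the Hilbert--Kunz function and the $r$-th Frobenius splitting number of $R_k$ are polynomials in $p$ for $p\gg 0$. For $l=2$ the modules $M_a$ are listed in \cite{RSV1,RSV2}, and the multiplicities for all $r$ were recently computed by Lyle \cite{Ly}. The summands of rank one on a general $G/P$ are studied in \cite{Ra}.

\subsection{Proof outline}
It suffices to treat $G/B$ and $r=1$. We induce $E$ to a module $\Iscr(E)$ over the sheaf $\Dscr$ of differential operators on $\Oscr(-\rho)$. Modulo $p$ the sheaf $\Dscr$ is a split Azumaya algebra near the zero section of $T^*(G/B)$, and $\Fr_*E$ is, up to a twist, the restriction to the zero section of the coherent sheaf corresponding to $\Iscr(E)$. The problem is that the splitting depends on $p$. So we have no direct control over the extensions which glue the line bundles in $E$ together.

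In characteristic zero $\Iscr(E)$ is an object of the BGG category $\mathbf O$. By Soergel's theorems \cite{So} it can be built from the projective-injective objects $\Pscr_\chi$ by taking kernels and cokernels of matrices \emph{whose entries lie in the Harish-Chandra center} (\S\ref{sec:O}). Hence it is enough to follow the objects $\Pscr_\chi$, together with the action of the center, through the splitting. We find that they are sums of modules of sections of the Bezrukavnikov--Mirkovi\'c bundles (\S\ref{sec:split}, \S\ref{sec:big}). The center acts on these through the inverse of the Artin--Schreier map $y\mapsto y^p-y$. As the action is nilpotent of bounded order, this map reduces to $y\mapsto-y$ for large $p$, and so it does not depend on $p$.

The splitting bundles, their behaviour under translation functors and the use of Riemann--Roch to obtain dimension polynomials all go back to \cite{BMR,BMR2}. Soergel's theory has been combined with this circle of ideas before, for other purposes, in \cite{BR,Lo}.

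\subsection{The FFRT property}
A graded ring has finite F-representation type (FFRT) \cite{SVdB} if, up to shift, only finitely many indecomposables occur in the modules $R^{1/p^r}$, $r\ge1$. It is conjectured in \cite{RSV1} that invariant rings of reductive groups have FFRT in large characteristic. We do not decide this for $\Gr(l,n)$ with $3\le l\le n-3$: in Theorem \ref{th:C}(2) the set $\Lscr_s$ may grow with $s$. In Appendix \ref{app} we give a short independent argument which deduces the conjecture for all representations of $\SL_2$ from \cite{RSV2}.

\begin{remark}
We do not make the lower bounds on $p$ explicit. In Theorems \ref{th:A} and \ref{th:B} they depend on $E$, $r$ and the $\lambda_j$. Nothing is claimed there about digits $\lambda_j$ which vary with $p$.
\end{remark}

\section{Notation and conventions}\label{sec:not}
The roots of the Borel subgroup $B\supset H$ are negative, so that $\Oscr(\lambda)$ has sections if $\lambda$ is dominant. We put $\Bscr=G/B$ and $d=\dim\Bscr$. The Weyl group is denoted by $\Wscr$, and $\Wscr_\chi$ is the stabilizer of $\chi$ for the dot action. A homogeneous bundle is a $G$-equivariant vector bundle. The word ``indecomposable'' refers to the underlying bundle.

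\medskip

Objects over $K$ are spread out over a finitely generated ring $A\subset K$, which we enlarge whenever necessary. A statement holds ``for $p\gg0$'' if it holds for all $A\to k$ with $p$ large. By generic flatness, finitely many kernels, cokernels, $\Hom$-spaces and proper direct images commute with reduction for $p\gg0$. For kernels and cokernels this is also true for coherent $\Dscr$-modules, as one sees using good filtrations. In particular, on a projective variety indecomposable bundles remain indecomposable, and non-isomorphic ones remain non-isomorphic.

\medskip

We use $\FF_p$-structures to identify $X^{(1)}$ with $X$, and $\Fr:X\to X$ is the $k$-linear Frobenius morphism. If $E$ is $H$-equivariant then $\Fr^r_*E$ is equivariant for the action of $H$ on $X$ through $\Fr^r:H\to H$. We write $\Gscr^{[r]}$ for an $H$-equivariant object $\Gscr$ on which $H$ is made to act through $\Fr^r$. Thus $E_{a,k}$ in Theorem \ref{th:A} stands for $E_{a,k}^{[r]}$. Families with generic character are closed under sums, tensor products and $(-)^{[1]}$.

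\section{Preliminaries}
\subsection{Two elementary lemmas}
\begin{lemma}\label{lem:dim}
If $L(p)$ has generic character then $\dim L(p)$ is a polynomial in $p$ for $p\gg0$.
\end{lemma}
\begin{proof}
Write the character as $u/v$ with $u,v\in\QQ[X(H)[t]]$. Expanding the exponentials $e^{\lambda(t)}$ embeds this ring in the ring of formal power series on $\h_\QQ$ with coefficients in $\QQ[t]$. Let $v_m$ be the lowest non-zero homogeneous component of $v$. For $p\gg0$ we have $v_m(p)\ne0$ and $u_m(p)=\dim L(p)\cdot v_m(p)$. So $\dim L(p)$ is a rational function of $p$. A rational function over $\QQ$ with integral values at infinitely many integers is a polynomial.
\end{proof}

\begin{lemma}\label{lem:hom}
A homogeneous bundle $E$ on $G/P$ over $K$ is equivariantly isomorphic to $\bigoplus_aV_a\otimes E_a$, where the $V_a$ are $G$-representations and the $E_a$ are indecomposable homogeneous bundles.
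\end{lemma}
\begin{proof}
By \cite{Mo} the radical of the finite dimensional algebra $\End(E)$ has a $G$-stable complementary subalgebra $\prod_a\End(V_a)$. As $G$ is connected and simply connected, its action on this subalgebra lifts to the $V_a$. We take $E_a=\Hom_{\End(V_a)}(V_a,E)$.
\end{proof}

\subsection{Differential operators}\label{sec:D}
All differential operators are crystalline, i.e.\ without divided powers. Let $N$ be the unipotent radical of $B$. The direct image on $\Bscr$ of the sheaf of differential operators on $G/N$ is a sum $\bigoplus_\nu\Dt^\nu$, where $\Dt^\nu$ maps $\Oscr(\lambda)$ to $\Oscr(\lambda+\nu)$. With $\Dt=\Dt^0$ we have
\[
\Dt^\nu=\Oscr(\nu)\otimes_\Oscr\Dt=\Dt\otimes_\Oscr\Oscr(\nu).
\]
The algebra $S=\Sym(\h)$ is central in $\Dt$ and acts on $\Oscr(\lambda)$ by evaluation at $\lambda$. On $\Dt^\nu$ left multiplication by $x\in\h$ equals right multiplication by $x+\nu(x)$. The enveloping algebra $U=U(\g)$ maps to $\Gamma(\Dt)$, and this identifies $Z=U^G$ with the invariants in $S$ for the dot action. We let $\Dscr$ be the specialization of $\Dt$ at $-\rho$.

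Let $\gt=G\times^B(\g/\mathfrak n)^*$ be the Grothendieck resolution, with its maps to $\g^*$ and $\tau:\gt\to\h^*$. Then $\tau^{-1}(0)=T^*\Bscr$, and we denote the moment map by $\mu:T^*\Bscr\to\g^*$. The fiber of $\gt$ over $0\in\g^*$ is the zero section $\Bscr$.

\begin{theorem}[{\cite[\S2.3, \S3.1, Propositions 3.4.1 and 5.2.1]{BMR}}]\label{th:BMR}
The following holds over $k$ for $p\gg0$.
\begin{enumerate}
\item $\Gamma(\Dt)=S\otimes_ZU$.
\item $\Dt$ is an Azumaya algebra of rank $p^{2d}$ on $\gt^{(1)}\times_{\h^{*(1)}}\h^*$. The fiber product is given by the relations $x^p-x=\tau^*(x)$ for $x\in\h_{\FF_p}$, and the $p$-center $k[\g^{*(1)}]$ of $U$ acts through $\gt^{(1)}\to\g^{*(1)}$.
\item Near the Harish-Chandra character $-\rho$ the algebra $U$ is Azumaya over its center, and $\Dt$ is its pullback.
\end{enumerate}
\end{theorem}

Let $O$ be the completion of the $p$-center at the origin. We indicate the flat base change to $O$ by a hat, and we let $Y\supset Y_0$ be the base changes of $\gt\supset T^*\Bscr$ to $\Spec O$. Coherent sheaves on $Y$ are the same as coherent sheaves on the formal neighborhood of $\Bscr$, and they form a Krull--Schmidt category. Actions of $H$ on completed objects will be algebraic modulo every power of the maximal ideal of $O$.

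After completion $U$ splits into blocks according to the characters of $Z$, and $\Dt^\nu$ splits according to the eigenvalues of the right action of $\h$. We denote the components at $-\rho$ by $U_\circ$ and $\Dt_\circ^\nu$. The Artin--Schreier map is \'etale and $-\rho$ is fixed by $\Wscr$, so the center of $U_\circ$ is $O$. Hence $U_\circ$ is a matrix algebra over $O$, whose simple module is the Steinberg representation $\St$. Its pullbacks to $Y$ and $Y_0$ are $\Dt_\circ$ and $\widehat\Dscr$.

Fix an $H$-invariant primitive idempotent $e\in U_\circ$. For a right module $\Nscr$ over $U_\circ$, $\Dt_\circ$ or $\widehat\Dscr$ put
\[
\gamma(\Nscr)=\Nscr e\otimes_k e\St.
\]
This is an exact functor to coherent sheaves on $\Spec O$, $Y$ or $Y_0$. The second factor is one dimensional and only affects the action of $H$. For a sheaf $\Gscr$ on $\gt$, $T^*\Bscr$, $Y$ or $Y_0$ put $\res\Gscr=\Gscr|_\Bscr\otimes\Oscr(-\rho)$. Since $\Fr_*\Oscr(-\rho)=\St\otimes\,\Oscr(-\rho)^{[1]}$ \cite[II.3.18--3.19]{J}, Morita theory yields for a coherent right $\Dscr$-module $\Nscr$
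\begin{equation}\label{eq:morita}
\Fr_*(\Nscr\otimes_\Dscr\Oscr(-\rho))\cong\res\gamma(\widehat\Nscr).
\end{equation}
The \emph{splitting bundles} are the vector bundles $\Mscr_\lambda=\gamma(\Dt_\circ^{\lambda+\rho})$ on $Y$. In the same way we have
\begin{equation}\label{eq:resM}
\res\Mscr_\lambda\cong\Fr_*\Oscr(\lambda).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5.1 and \S1.6.8]{BM}}]\label{th:BM}
Let $h$ be the Coxeter number. There is a $G\times\mathbb G_m$-equivariant tilting bundle $\Escr$ on $\gt$, defined over $\ZZ[1/h!]$, whose pullback to $Y$ has the same indecomposable summands as $\Mscr_0$ for $p>h$.\footnote{Conventions for the splitting bundle differ by dualizing and by twisting with a fixed line bundle from $\Bscr$. Both operations preserve tilting bundles, and we normalize $\Escr$ to match our $\Mscr_0$.}
\end{theorem}

\subsection{Category $\mathbf O$}\label{sec:O}
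For a homogeneous bundle $E$ on $\Bscr$ put $\Iscr(E)=E(\rho)\otimes_\Oscr\Dscr$. This is a weakly $G$-equivariant right $\Dscr$-module, and
\begin{equation}\label{eq:IE}
\Iscr(E)\otimes_\Dscr\Oscr(-\rho)=E.
\end{equation}
On any weakly equivariant right $\Dscr$-module the derivative of the $G$-action and right multiplication by $\g$ add up to a left action of $U$, which commutes with $\Dscr$. On $\Iscr(E)$ this is the diagonal action.

Now we work over $K$. Taking the fiber at the base point of $\Bscr$, with this $U$-action, is an equivalence from the weakly equivariant coherent right $\Dscr$-modules to the integral part of category $\mathbf O$ for the Borel subalgebra $\mathfrak b$. It sends $\Dscr$ to the Verma module with the most singular central character. The blocks are the generalized eigenspaces of $Z$, and we label them by the weights $\chi$ such that $\chi+\rho$ is dominant. Let $V_\chi$ be the Weyl module with highest weight $\chi+\rho$ and let
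\[
\Pscr_\chi\subset V_\chi\otimes\Dscr
\]
be the generalized $\chi$-eigenspace of $Z$. It is obtained by translating the most singular Verma module, so it is the indecomposable projective-injective object of its block (see \cite[\S4.10 and Chapter 7]{Hu}).

\begin{theorem}[Soergel \cite{So}; see also \cite{KSX}]\label{th:So}
The map $Z\to\End(\Pscr_\chi)$ is surjective. Every projective object $\Qscr$ of the block $\chi$ fits in an exact sequence $0\to\Qscr\to\Pscr_\chi^{\oplus a}\to\Pscr_\chi^{\oplus b}$.
\end{theorem}

For an object $\Nscr$ of the block $\chi$ choose a projective presentation $\Qscr_1\to\Qscr_0\to\Nscr\to0$. We obtain a map $M_0\to M_1$ between the finite dimensional $Z$-modules $M_i=\Hom(\Qscr_i,\Pscr_\chi)$. If $\Gscr$ is an object with a $Z$-action in any abelian category, we put
\begin{equation}\label{eq:Psi}
\Psi_\Nscr(\Gscr)=\coker\bigl(\Hom_Z(M_1,\Gscr)\to\Hom_Z(M_0,\Gscr)\bigr).
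\end{equation}
Here $\Hom_Z(M_i,\Gscr)$ is the kernel of the map between powers of $\Gscr$ given by a presentation matrix of $M_i$. Thus $\Psi_\Nscr$ is additive and commutes with exact functors. By spreading out $M_0\to M_1$ we may also use it over $k$.

\begin{corollary}\label{cor:Psi}
We have $\Nscr\cong\Psi_\Nscr(\Pscr_\chi)$.
\end{corollary}
\begin{proof}
Consider the natural map $\Qscr\to\Hom_Z(\Hom(\Qscr,\Pscr_\chi),\Pscr_\chi)$. By the first claim in Theorem \ref{th:So} it is an isomorphism for $\Qscr=\Pscr_\chi$. Its target is left exact in $\Qscr$ since $\Pscr_\chi$ is injective. By the second claim it is therefore an isomorphism for $\Qscr_0$ and $\Qscr_1$.
\end{proof}

\section{Statement of the main decomposition result}\label{sec:statement}
We first fix the summands of $\Escr_K$. Its endomorphism ring is a graded algebra which is finite over $K[\g^*]$. So we may write $\Escr_K$ as a sum of $H\times\mathbb G_m$-equivariant bundles whose endomorphism rings are local in degree zero. The fibers of these rings at $0\in\g^*$ are finite dimensional graded algebras which are local in degree zero, and hence they are local \cite{GG}. In other words, these summands stay indecomposable on the formal neighborhood of $\Bscr$. We let $(\Escr_j)_{j\in J}$ be representatives for the isomorphism classes which they define there. For $p\gg0$ the pullbacks of the $\Escr_{j,k}$ to $Y$ are indecomposable as well. By Theorem \ref{th:BM} they are the indecomposable summands of $\Mscr_0$.

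For a vector bundle $\Gscr$ on $\gt$ we view $\Gamma(\gt,\Gscr)$ as a coherent sheaf on $\g^*$ and we put
\[
\Theta_\chi(\Gscr)=\mu^*\Gamma(\gt,\Gscr).
\]
This is a coherent sheaf on $T^*\Bscr$. Functions on $\gt$ act on it by endomorphisms, and we let $z\in Z\subset\Oscr(\h^*)$ act as the function $z(\chi-\tau)$. The same definition applies to bundles on $Y$.

Let $E$ be a homogeneous bundle on $\Bscr$ over $K$, and let $\Iscr(E)=\bigoplus_\chi\Nscr_\chi$ be the block decomposition. It has finitely many terms. Define
\[
\Phi_{\chi,j}(E)=\res\Psi_{\Nscr_\chi}(\Theta_\chi(\Escr_j)).
\]
With $\Escr_K$ in place of $\Escr_j$ this formula gives a $G$-equivariant coherent sheaf on $\Bscr$. Hence $\Phi_{\chi,j}(E)$ is an $H$-equivariant direct summand of a homogeneous bundle.

\begin{theorem}\label{th:main}
For $p\gg0$ there is an $H$-equivariant isomorphism
\begin{equation}\label{eq:main}
(\Fr_*E_k)^{\oplus|\Wscr|}\cong\bigoplus_{\chi}\bigoplus_{j\in J}\Bigl(L_j(\chi)\otimes_k\Phi_{\chi,j}(E)^{[1]}_k\Bigr)^{\oplus[\Wscr:\Wscr_\chi]},
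\end{equation}
where the $H$-representations $L_j(\chi)$ do not depend on $E$ and have generic character.
\end{theorem}
The $L_j(\chi)$ are constructed in \S\ref{sec:split} and the proof is completed in \S\ref{sec:proof}.

\begin{example}
Let $G=\SL_2$ and $\chi=a\ge0$. The $\Escr_j$ are $\Oscr$ and $\Oscr(1)$, and the $L_j(a)$ have dimensions $p-a-1$ and $a+1$. We have $\Theta_a(\Oscr)=\Oscr[\tau]/(\tau^2)$, whereas $\Theta_a(\Oscr(1))=\Oscr^{\oplus2}$ with $\tau$ acting, up to a scalar, as the tautological nilpotent matrix. For $E=\Oscr(-a-2)$ the functor $\Psi$ is $\Gscr\mapsto\ker\tau$, and for $E=\Oscr(a)$ it is $\Gscr\mapsto\Gscr/\ker\tau$. So \eqref{eq:main} returns the familiar formulas
\begin{align*}
\Fr_*\Oscr(-a-2)&=\Oscr(-1)^{\oplus p-a-1}\oplus\Oscr(-2)^{\oplus a+1},\\
\Fr_*\Oscr(a)&=\Oscr(-1)^{\oplus p-a-1}\oplus\Oscr^{\oplus a+1}.
\end{align*}
\end{example}

\section{Decomposing the splitting bundles}\label{sec:split}
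Let $\overline C$ be the set of weights $\lambda$ with $0\le\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all positive roots $\alpha$. We assume that $p$ does not divide the index of the root lattice. Then two weights which are congruent modulo the root lattice define the same character of $Z$ if and only if they are conjugate under the dot action of the affine Weyl group.

\begin{proposition}\label{prop:split}
For $p\gg0$ and all $\lambda\in\overline C$ there is an $H$-equivariant isomorphism of bundles on $Y$
\[
\Mscr_\lambda\cong\bigoplus_{j\in J}L_j(\lambda)\otimes_k\Escr_{j,k}^{[1]}.
\]
There are polynomials $m_j$ with rational coefficients, independent of $p$, such that $\dim L_j(\lambda)=m_j(\lambda,p)$. For fixed $\lambda$ the $L_j(\lambda)$ have generic character.
\end{proposition}
\begin{proof}
Let $V$ be the Weyl module with extremal weight $\lambda$. The bundle $V\otimes\Oscr_\Bscr$ has an equivariant filtration with quotients $\Oscr(\nu)$, where $\nu$ runs through the weights of $V$. This gives a filtration of $V\otimes\Dt^\rho$ with quotients $\Dt^{\nu+\rho}$, which is compatible with the diagonal left action of $U$ and with the right action of $\Dt$. Hence $V\otimes\Mscr_0$ is filtered by the $\Mscr_\nu$, and $Z$ acts on $\Mscr_\nu$ with generalized character $\nu$. Since $0$ is regular, $\lambda$ is the only weight of $V$ which is linked to $\lambda$ \cite[II.7.7]{J}. So $\Mscr_\lambda$ is a summand of $V\otimes\Mscr_0$, and therefore it is a sum of copies of the $\Escr_{j,k}$.

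As $H$ is a torus, the semisimple quotient of $\End(\Mscr_\lambda)$ has a complete set of invariant primitive orthogonal idempotents, and these lift to invariant idempotents. Let $\Gscr\cong\Escr_{j,k}$ be one of the resulting summands. The space $\Hom(\Escr_{j,k},\Gscr)$ modulo the non-isomorphisms is one dimensional. Lifting a generator to an $H$-eigenvector shows that $\Gscr$ is the twist of $\Escr_{j,k}^{[1]}$ by a character. This gives the equivariant decomposition.

By \eqref{eq:resM} we now have
\begin{equation}\label{eq:line}
\Fr_*\Oscr(\lambda)\cong\bigoplus_jL_j(\lambda)\otimes_k(\res\Escr_j)_k^{[1]}.
\end{equation}
The map $\Fr_*$ multiplies cycle classes of codimension $i$ by $p^{d-i}$. So by Grothendieck--Riemann--Roch the Chern character of the left-hand side is a polynomial in $(\lambda,p)$. By Lemma \ref{lem:indep} below the same is true for $\dim L_j(\lambda)$.

Finally we take the fiber of \eqref{eq:line} at the fixed point $w\in\Wscr$:
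\[
e^{w\lambda}\prod_{\alpha>0}\frac{1-e^{-pw\alpha}}{1-e^{-w\alpha}}=\sum_j\ch L_j(\lambda)\cdot\ch\bigl((\res\Escr_j)|_w^{[1]}\bigr).
\]
This is the specialization at $t=p$ of a linear system whose coefficients are generic characters. By Lemma \ref{lem:indep} its matrix has rank $|J|$, and Cramer's rule finishes the proof.
\end{proof}
It remains to supply the following lemma.
\begin{lemma}\label{lem:indep}
The classes of the $\res\Escr_j$ in $K_0(\Bscr)$ are linearly independent. The matrix $(\ch(\res\Escr_j)|_w)_{w,j}$ has rank $|J|$.
\end{lemma}
\begin{proof}
Under the tilting equivalence the simple $\End(\Escr_K)$-modules supported at the origin correspond to complexes $S_j$ supported on $\Bscr$, with $\operatorname{RHom}(\Escr_i,S_j)=K^{\delta_{ij}}$. The Euler pairing with $S_j$ factors through restriction to $\Bscr$, which gives the first claim. The group $K_0^H(\Bscr)$ is free over $\ZZ[X(H)]$, it specializes to $K_0(\Bscr)$, and restriction to the fixed points is injective. So the second claim follows from the first.
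\end{proof}

\section{The projective-injective objects modulo $p$}\label{sec:big}
Fix $\chi$ with $\chi+\rho$ dominant and put $V=V_\chi$. The finitely many characters of $Z$ which occur in $V\otimes\Dscr$ stay distinct modulo large primes. So for $p\gg0$ the reduction $\Pscr_{\chi,k}$ is the generalized $\chi$-eigenspace of $Z$ in $V\otimes\Dscr_k$. In the remainder of this section we work over $k$.

\begin{proposition}\label{prop:big}
For $p\gg0$ there is an isomorphism of coherent sheaves on $Y_0$
\[
\gamma(\widehat\Pscr_{\chi})^{\oplus|\Wscr_\chi|}\cong\Theta_\chi(\Mscr_\chi)
\]
which is compatible with the actions of $Z$ and $H$.
\end{proposition}
\begin{proof}
Consider $V\otimes U_\circ$ as a bimodule, with $U$ acting diagonally on the left and $U_\circ$ acting on the second factor on the right. Let $T$ be its component at $\chi$ for the left action of $Z$. Since $\widehat\Dscr=\mu^*U_\circ$ we have $\widehat\Pscr_\chi=\mu^*T$, and so
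\begin{equation}\label{eq:big1}
\gamma(\widehat\Pscr_\chi)=\mu^*\gamma(T).
\end{equation}

We compute $T$ by moving $V$ to the other side. The map $u\otimes v\mapsto u\cdot(v\otimes1)$ is a bimodule isomorphism $U\otimes V\to V\otimes U$, where the source carries the obvious left action and the right action
\begin{equation}\label{eq:right}
(u\otimes v)\xi=u\xi\otimes v-u\otimes\xi v\qquad(\xi\in\g).
\end{equation}
By Theorem \ref{th:BMR}(1) we get $S\otimes_Z(V\otimes U)\cong\Gamma(\Dt\otimes V)$.

Formula \eqref{eq:right} defines a right $U$-action on $\Dt\otimes_\Oscr F$ for every homogeneous bundle $F$, functorially in $F$. For $F=\Oscr(\nu)$ this is the right multiplication on $\Dt^\nu$. So $\Dt\otimes V$ has a filtration by $(\Dt,U)$-bimodules with quotients $\Dt^\nu$, where $\nu$ runs through the weights of $V$. We complete, and we take the component with eigenvalue $\chi$ for the left action of $\h$ and with character $-\rho$ for the right action of $Z$. As $-\rho$ is fixed by $\Wscr$, the quotient $\Dt^\nu$ contributes only if $\nu\equiv\chi+\rho$ modulo $p$. For $p\gg0$ this forces $\nu=\chi+\rho$, which has multiplicity one. We conclude that
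\[
S_\chi\otimes_{Z_\chi}T\cong\Gamma(\Dt_\circ^{\chi+\rho}),
\]
where $S_\chi$ and $Z_\chi$ are the completions at $\chi$. For $p\gg0$ the ring $S_\chi$ is free of rank $|\Wscr_\chi|$ over $Z_\chi$. Applying $\mu^*\gamma$ and using \eqref{eq:big1} we find
\begin{equation}\label{eq:big2}
\gamma(\widehat\Pscr_\chi)^{\oplus|\Wscr_\chi|}\cong\mu^*\Gamma(\Mscr_\chi).
\end{equation}
This isomorphism is $H$-equivariant. It is $Z$-linear if $Z\subset S$ acts on $\Mscr_\chi$ through left multiplication on $\Dt^{\chi+\rho}$.

We still have to identify this action. Let $x\in\h_{\FF_p}$. Left multiplication by $x$ on $\Mscr_\chi$ equals $\chi(x)+y$, where $y$ is right multiplication by $x+\rho(x)$. The latter is a function on $Y$ which vanishes on $\Bscr$, and by Theorem \ref{th:BMR}(2)
\[
\tau^*(x)=y^p-y=y\,(y^{p-1}-1).
\]
In particular $y$ and $\tau^*(x)$ differ by a unit. The $\Wscr$-invariant polynomials of positive degree in $\tau$ come from invariant polynomials on $\g^*$, and these vanish on the image of $\mu$. Hence the polynomials in $\tau$ act on $\mu^*\Gamma(\Mscr_\chi)$ through the coinvariant algebra, which is zero in degrees $>d$. For $p>d$ it follows that $y^p$ acts as zero, so that $y$ acts as $-\tau^*(x)$. Thus $z\in Z$ acts on the right-hand side of \eqref{eq:big2} as $z(\chi-\tau)$.
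\end{proof}

\section{Proof of the main decomposition result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{th:main}]
Corollary \ref{cor:Psi} gives an equivariant isomorphism $\Iscr(E)\cong\bigoplus_\chi\Psi_{\Nscr_\chi}(\Pscr_\chi)$ of coherent $\Dscr$-modules over $K$. It involves finitely many kernels and cokernels, so for $p\gg0$
\[
\Iscr(E_k)\cong\bigoplus_\chi\Psi_{\Nscr_\chi}(\Pscr_{\chi,k}).
\]
Completion and $\gamma$ are exact, and hence they commute with $\Psi_{\Nscr_\chi}$. By \eqref{eq:morita} and \eqref{eq:IE} we obtain
\[
\Fr_*E_k\cong\bigoplus_\chi\res\Psi_{\Nscr_\chi}\bigl(\gamma(\widehat\Pscr_{\chi,k})\bigr).
\]
For $p\gg0$ the weights $\chi$ which occur lie in $\overline C$. By Propositions \ref{prop:split} and \ref{prop:big}, the sheaf $\gamma(\widehat\Pscr_{\chi,k})^{\oplus|\Wscr_\chi|}$ is then isomorphic, compatibly with $Z$ and $H$, to the pullback to $Y_0$ of
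\[
\bigoplus_jL_j(\chi)\otimes_k\Theta_\chi(\Escr_{j,k})^{[1]}.
\]
Pullback to $Y_0$ is exact and does not affect the restriction to $\Bscr$. Moreover
\[
\res\Psi_{\Nscr_\chi}(\Theta_\chi(\Escr_{j,k}))=\Phi_{\chi,j}(E)_k
\]
for $p\gg0$, by generic flatness. Since $\Psi_{\Nscr_\chi}$ is additive, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
First let $X=\Bscr$ and $r=1$. By Lemma \ref{lem:hom} and the Krull--Schmidt property, every $\Phi_{\chi,j}(E)$ is a sum of twists by characters of $H$ of indecomposable homogeneous bundles $E_a$. Two $H$-equivariant structures on an indecomposable bundle differ by a character, so we may assume that the $E_a$ are pairwise non-isomorphic. By \eqref{eq:main} the theorem holds for $(\Fr_*E_k)^{\oplus|\Wscr|}$. Using the Krull--Schmidt property for $H$-equivariant bundles it then holds for $\Fr_*E_k$, with the generic characters divided by $|\Wscr|$.

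For general $X$ let $\pi:\Bscr\to X$ be the projection. We have $\Fr_*E_k=\pi_*\Fr_*\pi^*E_k$. We apply $\pi_*$ to the decomposition of $\Fr_*\pi^*E_k$, and we decompose the homogeneous bundles $\pi_*E_a$ using Lemma \ref{lem:hom}.

Finally, if $\Fr^r_*E_k\cong\bigoplus_aL_a\otimes E_{a,k}^{[r]}$ and $\Fr_*E_{a,k}\cong\bigoplus_bL_{ab}\otimes E_{ab,k}^{[1]}$, then
\[
\Fr_*^{r+1}E_k\cong\bigoplus_{a,b}L_a\otimes L_{ab}^{[r]}\otimes E_{ab,k}^{[r+1]}.
\]
So we are done by induction on $r$ and Lemma \ref{lem:dim}.
\end{proof}

\section{Cohomology of homogeneous bundles}
Theorem \ref{th:B} is the special case $F_j=\Oscr(\lambda_j)$ of the next result.
\begin{corollary}\label{cor:coh}
Let $F_0,\dots,F_r$ be homogeneous bundles on $X=G/P$ over $K$. For every $i$ the representation
\[
H^i(X_k,F_{0,k}\otimes\Fr^*F_{1,k}\otimes\cdots\otimes\Fr^{r*}F_{r,k})
\]
has generic character, and its dimension is a polynomial in $p$ for $p\gg0$.
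\end{corollary}
\begin{proof}
For $r=0$ this is generic base change. For $r>0$ write the bundle as $F_{0,k}\otimes\Fr^*F'$, and let $\Fr_*F_{0,k}\cong\bigoplus_aL_a(p)\otimes E^{[1]}_{a,k}$ be as in Theorem \ref{th:A}. By the projection formula
\[
H^i(X_k,F_{0,k}\otimes\Fr^*F')\cong\bigoplus_aL_a(p)\otimes H^i(X_k,E_{a,k}\otimes F')^{[1]}.
\]
We now apply induction to the sequences $(E_a\otimes F_1,F_2,\dots,F_r)$, followed by Lemma \ref{lem:dim}.
\end{proof}
Note that the induction passes through bundles of higher rank even if one starts with line bundles.

\section{Decomposition of the homogeneous coordinate ring}\label{sec:ring}
\subsection{Notation}
Let $\omega\ne0$ be a minuscule weight, so $\langle\omega,\alpha^\vee\rangle\in\{0,1\}$ for all positive roots $\alpha$. Let $X=G/P$ be the corresponding flag variety with its ample line bundle $\Oscr(1)$, and put $R=\Gamma_*(\Oscr_X)$. Up to shifts of the summands we have
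\begin{equation}\label{eq:R}
R_k^{1/p^r}\cong\bigoplus_{0\le c<p^r}\Gamma_*(\Fr^r_*\Oscr(c)).
\end{equation}
The functor $\Gamma_*$ is fully faithful on vector bundles, and for a fixed bundle it commutes with reduction for $p\gg0$. So we may work on $X$. Put
\[
\Sigma(E)=\bigoplus_{0\le c<p}\Fr_*(E(c)).
\]
For $c=c'+c_rp^r$ we have
\begin{equation}\label{eq:digit}
\Fr_*^{r+1}\Oscr(c)=\Fr_*\bigl((\Fr^r_*\Oscr(c'))(c_r)\bigr),
\end{equation}
so that the right-hand side of \eqref{eq:R} is $\Gamma_*(\Sigma^r(\Oscr))$. Theorem \ref{th:A} takes care of the digits close to $0$ or $p$. The other digits are dealt with next. We put $\Gscr_j=\pi_*\res\Escr_j$. These are summands of a homogeneous bundle on $X$ over $K$.

\subsection{Digits far from $0$ and $p$}
\begin{lemma}\label{lem:generic}
For a finite set of weights $\Omega$ there is an integer $\kappa$ such that the following holds for $p\gg0$. Let $E$ be a homogeneous bundle on $X_k$ with weights in $\Omega$, and let $n_\nu$ be the multiplicity in its fiber of the simple module with highest weight $\nu$ for the Levi subgroup of $P$. Then for $\kappa<c<p-\kappa$
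\[
\Fr_*(E(c))\cong\bigoplus_{j\in J}\Gscr_{j,k}^{\oplus\sum_\nu n_\nu m_j(\nu+c\omega,\,p)}.
\]
\end{lemma}
\begin{proof}
Decomposing $E$ under the center of $G$, we may assume that its weights are congruent modulo the root lattice. For $p\gg0$ the modules over the Levi subgroup with weights in $\Omega$ are semisimple, and the simple ones are induced modules \cite[II.5.6, II.6.17]{J}. Filtering by the weights of the center of the Levi subgroup and refining, we obtain an equivariant filtration of $E(c)$ with quotients $\pi_*\Oscr(\nu+c\omega)^{\oplus n_\nu}$, each $\nu$ occurring once.

The weights $\nu$ are dominant for the Levi subgroup and $\omega$ is minuscule. So for suitable $\kappa$ all the $\nu+c\omega$ lie in $\overline C$, and therefore they define distinct characters of $Z$. Now $Z$ acts on $\Fr_*(E(c))$ by $\Oscr_X$-linear maps which preserve the filtration. It follows that the filtration splits. We conclude by applying $\pi_*$ to \eqref{eq:line}.
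\end{proof}

To use this for all $r$ at once we need a bound on the weights. Fix a $\Wscr$-invariant Euclidean norm and put $\Omega_0=\{\nu\mid|\nu|\le3|\rho|+|\omega|\}$.
\begin{lemma}\label{lem:bounded}
Let $E$ be a homogeneous bundle on $X_k$ with weights in $\Omega_0$ and let $0\le c<p$. Then the vector bundle $\Fr_*(E(c))$ is a direct summand of a homogeneous bundle with weights in $\Omega_0$.
\end{lemma}
\begin{proof}
Let $Q$ be the sum of the $G$-modules $L\otimes\St\otimes\St$, with $L$ running through the restricted simple modules. It is a projective generator for the Frobenius kernel $G_1$, which acts $\Oscr_X$-linearly on $\Fr_*(E(c))$. Since the regular $G_1$-module is a summand of a power of $Q$, the bundle $\Fr_*(E(c))$ is a summand of a power of $\Hom_{G_1}(Q,\Fr_*(E(c)))$. The latter is equivariant for $G/G_1\cong G$. If $M$ is the fiber of $E(c)$, then its fiber is
\[
\Hom_{G_1}(Q,\Ind_{P_1}^{G_1}M)=\Hom_{P_1}(Q,M).
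\]
A weight $p\nu$ of this space satisfies
\[
p|\nu|\le3(p-1)|\rho|+(p-1)|\omega|+(3|\rho|+|\omega|),
\]
and hence $\nu\in\Omega_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}
Let $E$ be a homogeneous bundle over $K$, and take $\kappa$ as in Lemma \ref{lem:generic} for its set of weights. The terms of $\Sigma(E_k)$ with $c\le\kappa$ are covered by Theorem \ref{th:A}. So are those with $c=p-c'$ and $c'\le\kappa$, since they equal $\Fr_*(E_k(-c'))(1)$. The remaining terms are given by Lemma \ref{lem:generic}, and the sum of $m_j(\nu+c\omega,p)$ over $\kappa<c<p-\kappa$ is a polynomial in $p$. Hence for $p\gg0$ the bundle $\Sigma(E_k)$ is a sum of reductions of finitely many fixed indecomposable homogeneous bundles, with polynomial multiplicities. By induction the same holds for $\Sigma^r(E_k)$. Taking $E=\Oscr$ proves (1).

For (2) let $\kappa$ be associated to $\Omega_0$, and call a digit \emph{generic} if it lies strictly between $\kappa$ and $p-\kappa$. By the previous paragraph, for $p\gg0$ the indecomposable summands of
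\[
\Sigma^i(\Oscr),\quad\Sigma^i(\Gscr_{j,k})\qquad(0\le i\le s,\ j\in J)
\]
are reductions of finitely many fixed bundles. We let $\Lscr_s$ consist of the corresponding $R_K$-modules. We choose $p_s$ such that this statement and Lemma \ref{lem:generic} for $\Omega_0$ hold for $p\ge p_s$.

If $r\le s$ there is nothing to prove. Let $r>s$ and let $c=\sum_{i<r}c_ip^i$ be such that $c_i$ is generic for some $i\ge r-s$. By \eqref{eq:digit} and Lemma \ref{lem:bounded}, $\Fr_*^i\Oscr(c_0+\cdots+c_{i-1}p^{i-1})$ is a summand of a homogeneous bundle with weights in $\Omega_0$. By Lemma \ref{lem:generic}, $\Fr_*^{i+1}\Oscr(c_0+\cdots+c_ip^i)$ is therefore a summand of a sum of copies of the $\Gscr_{j,k}$. Fewer than $s$ digits remain, so all summands of $\Gamma_*(\Fr^r_*\Oscr(c))$ come from $\Lscr_s$.

The proportion of the $c\in[0,p^r)$ whose top $s$ digits are all non-generic is at most $((2\kappa+1)/p)^s$, and all terms in \eqref{eq:R} have the same rank. This proves (2) with $C=2\kappa+1$.\qed

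\appendix
\section{The FFRT property for binary forms}\label{app}
Let $G=\SL(V)$ with $\dim V=2$. The main result of \cite{RSV2} states that $\Sym(V^{\oplus n})^G$ has FFRT for $n\ge4$ and $p\ge\max\{n-2,3\}$. The classical device of factoring a binary form into linear forms extends this to all representations of $G$.

\begin{theorem}
Let $W=\bigoplus_iS^{d_i}V$ and $n=\max\{4,\sum_id_i\}$. If $p>n$ then $\Sym(W)^G$ has FFRT.
\end{theorem}
\begin{proof}
Adjoining polynomial variables preserves FFRT, so we may assume that all $d_i>0$. Put $R=\Sym(V^{\oplus n})^G$, graded by $\ZZ^n$. Choose disjoint blocks of sizes $d_i$ in $\{1,\dots,n\}$. Let $D\subset\mathbb G_m^n$ be the torus on which the product of the coordinates in each block is $1$, and let $\Gamma$ be the product of the symmetric groups of the blocks. By the fundamental theorem on symmetric functions in its homogeneous form,
\[
\Sym(V^{\oplus n})^{D\rtimes\Gamma}=\bigotimes_i\Sym\bigl((V^{\otimes d_i})^{\mathfrak S_{d_i}}\bigr)\cong\Sym(W),
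\]
where the last isomorphism uses $p>d_i$. Thus $\Sym(W)^G=(R^D)^\Gamma$. As $p\nmid|\Gamma|$, this ring is a direct summand of its finite extension $R^D$. So it suffices to show that $R^D$ has FFRT.

The modules $R^{1/p^r}$ are $\QQ^n$-graded, and they are generated in a bounded set of degrees which does not depend on $r$. An indecomposable multigraded module stays indecomposable when the grading is coarsened, and its multigrading is unique up to shift (as in \cite{GG}). Since $R$ has FFRT, there are therefore finitely many $\ZZ^n$-graded modules $M_a$ such that every $R^{1/p^r}$ is a sum of shifts $M_a(u)$, with $u$ in a fixed bounded subset of $\QQ^n$.

Now $(R^D)^{1/p^r}$ is the part of $R^{1/p^r}$ whose degree maps to zero in $X(D)_\QQ$. The contribution of $M_a(u)$ is the weight space of $M_a$ for the image of $u$, and it vanishes unless this image lies in the lattice $X(D)$. So only finitely many weight spaces occur. Each of them is a finitely generated $R^D$-module, and the theorem follows.
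\end{proof}

\end{document}
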